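\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\barC}{\bar{\mathcal C}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\nn}{\mathbf n}
\newcommand{\vv}{\mathbf v}
\newcommand{\ee}{\mathsf e}
\newcommand{\J}{\mathcal J}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\spt}{spt}

\title{Uniqueness of tangent flows at cylinders over minimal cones:\\
a short proof by a Hardy inequality}
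\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang and Han recently showed that a static multiplicity-one tangent flow
$\C\times\R^k$ of mean curvature flow is unique if the minimal cone $\C$ is
strictly stable and satisfies two spectral conditions and a rigidity
condition. We give a much shorter proof under the same hypotheses.
Concentration at the singular axis is excluded by a Hardy inequality on a
single hypersurface, obtained from one vector field, one blow-up and
Fubini's theorem. The argument also gives a \L{}ojasiewicz inequality on each
time slice.
\end{abstract}

\begingroup\small\tableofcontents\endgroup

\section{Introduction}

\subsection{Main theorem}

A tangent flow of mean curvature flow is a subsequential limit of parabolic
dilations, and one would like to know that it does not depend on the
subsequence. For smooth models of multiplicity one, this was proved by
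Schulze \cite{Schulze} for compact shrinkers, by Colding and Minicozzi
\cite{CM} for round cylinders, and by Chodosh and Schulze \cite{CS} for
asymptotically conical shrinkers. These works use gradient inequalities in
the spirit of Simon \cite{Simon83}.

Singular models are harder, because the flow need not be a graph near the
singular set. Lotay, Schulze and Sz\'ekelyhidi \cite{LSS} treated pairs of
transverse planes in Lagrangian flow, and Stolarski \cite{Stolarski} treated
regular minimal cones under a bound on the mean curvature. For minimal
hypersurfaces, uniqueness of certain tangent cones $\C\times\R^k$ is due to
Simon \cite{Simon94} and Sz\'ekelyhidi \cite{Sz}. Fang and Han proved
uniqueness of tangent flows, with no bound on the mean curvature, for a class
of regular cones \cite{FH1} and then for cylinders over such cones
\cite{FH2}. Our purpose is to give a simpler proof of the main theorem of
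\cite{FH2}.

\paragraph{Main result.}
Fix $m\ge3$, $k\ge1$ and $n:=m+k$. Let $\C\subset\R^{m+1}$ be a nonflat cone
whose link $\Sigma\subset S^m$ is a smooth closed connected embedded minimal
hypersurface with unit normal $\nn_\Sigma$, and put $\barC:=\C\times\R^k$.
Points are written $Z=(x,y)\in\R^{m+1}\times\R^k$, with $r:=|x|$. The
\textbf{axis} is $\{r=0\}$, and $\Reg(\barC):=\barC\cap\{r>0\}$. The
multiplicity-one varifold of $\barC$ is $|\barC|$. Let
$\mu_0<\mu_1\le\cdots$ be the eigenvalues of
$\mathcal A_\Sigma:=-\Delta_\Sigma-|A_\Sigma|^2$, with orthonormal
eigenfunctions $\phi_j$ and $\phi_0>0$. The hypotheses of \cite{FH2} are the
following.

\begin{itemize}
\item \textbf{Strict Hardy stability.}
\begin{equation}\tag{S1}\label{S1}
\mu_0>-(m-2)^2/4.
\end{equation}
We then put $\nu_j:=((m-2)^2/4+\mu_j)^{1/2}>0$ and
$\gamma_j:=\nu_j-(m-2)/2$.

\item \textbf{The zero-homogeneity space.}
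\begin{equation}\tag{S2}\label{S2}
\ker\mathcal A_\Sigma=\{\langle e,\nn_\Sigma\rangle:e\in\R^{m+1}\}.
\end{equation}

\item \textbf{Cylindrical Gaussian nonresonance.}
\begin{equation}\tag{S3}\label{S3}
\text{No $\gamma_j$ is a negative integer.}
\end{equation}

\item \textbf{Weighted stationary rigidity.}
There is $B>k/2$ with this property. If $V\ne0$ is a stationary integral
$n$-varifold in $\R^{n+1}$ whose area ratios are bounded over all balls, and
whose dilations by $1/R$ converge to $|\barC|$ as $R\to\infty$, then
\begin{equation}\tag{S4}\label{S4}
\mathcal E_B(V):=\int\frac{\dist(Z,\barC)^2}{(1+r^2)(1+|y|^2)^B}\dd\|V\|<\infty
\quad\Longrightarrow\quad V=|\barC|.
\end{equation}
\end{itemize}

\begin{thm}[Fang--Han {\cite[Theorem~1.1]{FH2}}]\label{thm:main}
Assume \eqref{S1}--\eqref{S4}. Let $(M_t)_{t<T}$ be a smooth mean curvature
flow of embedded hypersurfaces without boundary in $\R^{n+1}$, proper in
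space and in space-time. Assume that every slice $N=M_t$ satisfies
\begin{equation}\label{eq:area}
\mathcal H^n(N\cap B_R(P))\le\Lambda R^n\qquad(P\in\R^{n+1},\ R>0).
\end{equation}
If the static flow $|\barC|$ is a tangent flow at $(X_0,T)$, then it is the
only tangent flow at that point.
\end{thm}

Uniqueness is meant in the original coordinates, not up to rotation. We
deduce it from an inequality in which no flow appears. For a hypersurface $N$
put
\[
\rho:=(4\pi)^{-n/2}e^{-|Z|^2/4},\quad
\Phi:=\mathbf H+\tfrac12Z^\perp,\quad
F(N):=\int_N\rho,\quad G(N)^2:=\int_N|\Phi|^2\rho,
\]
and let $\Theta:=F(\barC)$. We write $N_i\to\barC$ if the $N_i$ are smooth
properly embedded hypersurfaces without boundary, satisfy \eqref{eq:area}
with one constant $\Lambda$, and converge to $\barC$ smoothly, as single
graphs, on compact subsets of $\{r>0\}$.

\begin{thm}[\L{}ojasiewicz inequality]\label{thm:loja}
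Assume \eqref{S1}--\eqref{S4}. There is $\theta\in(0,\frac12]$, depending
only on $\Sigma$, such that for every sequence $N_i\to\barC$ there is
$C<\infty$ with
\[
|F(N_i)-\Theta|^{1-\theta}\le C\,G(N_i)\qquad\text{for all large }i.
\]
\end{thm}

Along the flow this implies the discrete inequality of
\cite[Theorem~1.3]{FH2}; see Remark~\ref{rem:discrete}. Fang and Han also
check \eqref{S1}--\eqref{S4} for the quadratic cones with $m\ge8$
\cite[Section~5]{FH2}. That verification is independent of
Theorem~\ref{thm:main} and is not repeated here.

\subsection{Strategy and organization}

Let $d$ be the distance to a reference cylinder near $\barC$. The main
difficulty is to show that $\int d^2\rho$ does not concentrate at the axis.
In \cite[Section~3]{FH2} this is done by a space-time tube estimate with
exponent greater than two. Its proof uses a simultaneous selection of times,
scales and centers, a Liouville theorem for Jacobi fields, and three
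successive blow-up arguments: for stationary varifolds near the axis, for
stationary varifolds at infinity, and for flows. Steps (A) and (B) replace
all of this.

\paragraph{(A) Strict stability as a pointwise inequality.}
Call a point \textbf{bad} if $d\ge\varepsilon r$. From \eqref{S1} we build a
vector field whose divergence along any hyperplane controls $d^2/r^2$ and the
squared tilt, except at bad points. First variation then gives a Hardy
inequality on an arbitrary hypersurface, with the area of the bad set as an
error term. No graphical decomposition near the axis is needed.

\paragraph{(B) Weighted rigidity and the bad set.}
Outside a set of area $O(G^2)$, the monotonicity formula applies at each bad
point. Blowing up there at scale $r$ gives a stationary varifold that is not
supported in $\barC$. By \eqref{S4}, a Poisson integral of $d^2/r^2$ over
this varifold diverges. Hence the bad area above each point of the axis is an
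arbitrarily small multiple of the Poisson integral centered at that point.
Integrating along the axis, we absorb the error term in (A).

\paragraph{(C) Axial tilt, Gaussian area and the Gaussian tail.}
One pair of vector fields, symmetric in $x$ and $y$, bounds both the axial
tilt and the difference of Gaussian areas. The tail estimate follows on the
same hypersurface, because we work with the bounded function $\min\{d,1\}$.

\paragraph{(D) Fitting and uniqueness.}
If the distance to the best reference cylinder were much larger than $G$, the
normalized height would converge to a Gaussian Jacobi field. That field is
tangent to the reference family, so a better cylinder would exist. This gives
Theorem~\ref{thm:loja}, and the usual finite-length argument gives
Theorem~\ref{thm:main}.

\paragraph{Relation to earlier work.}
No result of \cite{FH1,FH2} is used as an input, but several of their ideas
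are. The reference family, the computation of the Gaussian kernel, and the
plan of fitting a cylinder and passing to a normalized limit come from
\cite{FH2}. Step (C) uses the radial fields of \cite[Proposition~2.7]{FH2}
and shortens \cite[Lemmas~3.11 and~3.12]{FH2}; for earlier estimates of these
kinds see Simon \cite{Simon93} and Ecker \cite{Ecker}. The closest precedent
for our Hardy inequality is the case $k=0$ in \cite{FH1}, proved there by
blowing up at the largest nongraphical radius. The weight $r^{-2}$ is also
used in Simon's work on strictly stable minimal hypersurfaces
\cite{Simon21}.

The field in (A) adds a tangential correction to the normal field of
\cite[Lemma~2.6]{FH2}. The correction is suggested by the classical
ground-state proof of Hardy's inequality. For minimizing cones, the
quantitative subcalibrations of De Philippis and Maggi \cite{DPM} and Niu
\cite{Niu} play a related role. In (B), discarding the points where a maximal
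function of the curvature is large is a device from the Lipschitz
approximation of varifolds \cite[Chapter~5]{Brakke}. The use of Fubini's
theorem is modeled on the area integral and the $g_\lambda^*$ function of
Littlewood--Paley theory \cite[Chapter~IV]{Stein}.

\paragraph{Organization.}
Section~\ref{sec:prelim} contains the reference family, the linear theory and
step (A). Section~\ref{sec:hardy} carries out (B) and (C).
Section~\ref{sec:proofs} proves the two theorems.

\paragraph{AI disclosure.}
This paper was written by an AI model.

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Conventions and classical results}

We assume \eqref{S1}--\eqref{S4} from now on. A hypersurface $N$ is always
smooth, properly embedded and without boundary, and satisfies
\eqref{eq:area}. Its area measure $\mu_N$ is omitted from integrals, and
$\nn=(\nn_x,\nn_y)$ is a local unit normal. The volume of the unit $j$-ball
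is $\omega_j$. Constants may depend on $\barC$, $B$ and $\Lambda$. In
estimates along a sequence they may depend on the sequence, but not on the
index.

By \eqref{eq:area}, Gaussian integrals of polynomials over $N$ are uniformly
bounded and have uniformly small tails. Covering the axis by balls gives
$\mu_N\{r<\delta,\ |y|<L\}\le C_L\delta^m$ for $\delta\le1$. Hence
$N_i\to\barC$ implies $\mu_{N_i}\to\mu_{\barC}$ as Radon measures. For $P$ on
the axis we have $\mu_{\barC}(B_s(P))=\Theta\omega_ns^n$.

In the proof of Theorem~\ref{thm:loja} we may assume $G(N)<\infty$. Then, for
a locally Lipschitz field $\X$ such that $\X$ and $D\X$ grow polynomially,
the first variation formula and a cutoff at infinity give
\begin{equation}\label{eq:fv}
\int_N(\dv_\rho\X)\rho=-\int_N(\Phi\cdot\X)\rho,\qquad
\dv_\rho\X:=\dv_N\X-\tfrac12Z\cdot\X.
\end{equation}

Besides standard elliptic theory, we use the following classical results.

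\begin{itemize}
\item[(F1)] \emph{Monotonicity} \cite[Section~17]{SimonGMT}. If an integral
$n$-varifold $V$ with generalized mean curvature $\mathbf H$ satisfies
$\int_{B_s(P)}|\mathbf H|\dd\|V\|\le h\|V\|(B_s(P))$ for $0<s\le s_0$, then
$e^{hs}s^{-n}\|V\|(B_s(P))$ is nondecreasing on $(0,s_0]$.

\item[(F2)] \emph{Compactness, regularity and constancy}
\cite{Allard,SimonGMT}. Integral varifolds with locally bounded masses, whose
first variations tend to zero locally in total variation, subconverge to a
stationary integral varifold. If stationary integral varifolds converge in an
open set to a smooth hypersurface of multiplicity one, the convergence is
smooth there. A stationary integral $n$-varifold supported in a connected
smooth hypersurface has constant multiplicity. In particular, one supported
in $\barC$ is an integer multiple of $|\barC|$, since the axis is
$\mathcal H^n$-null.

\item[(F3)] \emph{The Besicovitch maximal inequality}
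\cite[Theorem~2.19]{Mattila}. Let $\mu$ be a Radon measure on $\R^{n+1}$ and
$\varphi\ge0$. The set of $P$ such that
$\int_{B_s(P)}\varphi\dd\mu>\mu(B_s(P))$ for some $s$ has measure at most
$C_n\int\varphi\dd\mu$.

\item[(F4)] \emph{The \L{}ojasiewicz inequality} \cite{Loj}. If $f$ is real
analytic near the origin of a Euclidean space, then
$|f-f(0)|^{1-\theta}\le C|\nabla f|$ near the origin for some
$\theta\in(0,\frac12]$.

\item[(F5)] \emph{Local regularity of the flow} \cite{Brakke,White}. Suppose
smooth proper mean curvature flows on a common time interval satisfy
\eqref{eq:area}, and their area measures converge at every time to those of a
static flow. In any open set where the limit is a smooth hypersurface of
multiplicity one, the convergence is smooth at interior times.
\end{itemize}

\subsection{Reference cylinders and the Gaussian kernel}

We begin with the Lyapunov--Schmidt reduction of \cite{Simon83}. Put
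$K:=\ker(\mathcal A_\Sigma-(m-1))$, with the $L^2(\Sigma)$ norm. For small
$w\in C^{2,\alpha}(\Sigma)$ let
$\mathcal P_w(\omega):=(\omega+w\nn_\Sigma)/\sqrt{1+w^2}$, and let
$\mathcal G(w)$ be the $L^2(\Sigma)$ gradient of the area of
$\mathcal P_w(\Sigma)$. Thus $-\mathcal G(w)$ is the mean curvature of
$\mathcal P_w(\Sigma)$ in $S^m$, multiplied by a positive factor that tends
to one as $w\to0$. The map $\mathcal G$ is analytic with values in
$C^{0,\alpha}$, with $\mathcal G(0)=0$ and
$D\mathcal G(0)=\mathcal A_\Sigma-(m-1)$.

The implicit function theorem gives an analytic map $a\mapsto w_a$, defined
for small $a\in K$, such that
\[
w_a-a\perp K,\qquad w_a=a+O(|a|^2),\qquad q(a):=\mathcal G(w_a)\in K.
\]
Since $K$ is a finite-dimensional space of smooth functions, Schauder
estimates show that $w_a$ is smooth and tends to zero smoothly as $a\to0$.
Let $\C_a$ be the cone over $\Sigma_a:=\mathcal P_{w_a}(\Sigma)$. For a linear
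map $\mathsf B:\R^k\to\R^{m+1}$, let $R_{\mathsf B}$ be the exponential of the
skew map $(x,y)\mapsto(\mathsf By,-\mathsf B^*x)$. The \textbf{reference
cylinders} are
\[
\barC_z:=R_{\mathsf B}(\C_a\times\R^k),\qquad z=(a,\mathsf B)\in\mathcal Z,
\]
where $\mathcal Z$ is a small closed ball about $0$ in
$K\times\operatorname{Hom}(\R^k,\R^{m+1})$. A subscript $a$ stands for
$z=(a,0)$. We identify $\Reg(\barC)$ with the regular part of $\barC_z$ by
$(r\omega,y)\mapsto R_{\mathsf B}(r\mathcal P_{w_a}(\omega),y)$. At $z=0$, the
normal velocity of this family in the direction $\dot z=(\dot a,\dot{\mathsf B})$
is
\begin{equation}\label{eq:velocity}
U_{\dot z}:=r\dot a(\omega)+\langle\dot{\mathsf B}y,\nn_\Sigma(\omega)\rangle.
\end{equation}

\begin{lem}\label{lem:family}
We have $q(0)=0$ and $Dq(0)=0$. The mean curvature of $\barC_z$ is
$H=-(1+o(1))q(a)/r$, uniformly as $z\to0$. If $\mathcal Z$ is small enough,
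there is $\theta\in(0,\frac12]$ such that
\begin{equation}\label{eq:reduced}
|F(\barC_z)-\Theta|^{1-\theta}\le C|q(a)|\qquad(z\in\mathcal Z),
\end{equation}
and $z=0$ is the only parameter in $\mathcal Z$ with $\barC\subset\barC_z$.
\end{lem}

\begin{proof}
We have $q(0)=\mathcal G(0)=0$ and $Dq(0)=D\mathcal G(0)|_K=0$. The formula
for $H$ follows from the description of $\mathcal G$. Put
$f(a):=\mathcal H^{m-1}(\Sigma_a)$. Since $q(a)\in K$ and $w_a-a\perp K$, the
chain rule gives $\nabla f=q$. Polar coordinates give
$F(\barC_z)=f(a)/\mathcal H^{m-1}(S^{m-1})$, so (F4) proves
\eqref{eq:reduced}.

Suppose $\barC\subset\barC_z$. If a point of the axis were a regular point of
$\barC_z$, dilating about it would show that $\barC$ lies in a hyperplane.
So the axis lies in its image under $R_{\mathsf B}$, and therefore equals
that image. The $x$-component of $R_{\mathsf B}(0,y)$ is
$\mathsf By+O(|\mathsf B|^3|y|)$, which forces $\mathsf B=0$. Then
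$\Sigma\subset\Sigma_a$, so $w_a=0$ and $a=0$.
\end{proof}

The linearization of $\Phi\cdot\nn$ at $\barC$ is
$L_{\barC}:=\Delta_{\barC}+|A_{\barC}|^2-\frac12Z\cdot\nabla+\frac12$. It is
symmetric for the inner product $\langle\cdot,\cdot\rangle_\rho$ of
$L^2_\rho:=L^2(\rho\,\mu_{\barC})$.

\begin{lem}\label{lem:kernel}
Let $U\in L^2_\rho$, with $U/r$ square integrable on bounded subsets of
$\barC$. Suppose that $L_{\barC}U=\xi/r$ in distributions on $\Reg(\barC)$,
where $\xi\in K$. Then $\xi=0$, and $U=U_{\dot z}$ for some $\dot z$.
\end{lem}

\begin{proof}
Let $L_p^{\nu}$ be the Laguerre polynomials and $H_\alpha$ the products of
Hermite polynomials. Their differential equations, together with
$\gamma_j(\gamma_j+m-2)=\mu_j$, show that
\[
\varphi=r^{\gamma_j}L_p^{\nu_j}(r^2/4)\,\phi_j(\omega)H_\alpha(y/2)
\quad\text{satisfies}\quad
L_{\barC}\varphi=\lambda\varphi,\quad
\lambda=\tfrac12(1-\gamma_j-2p-|\alpha|).
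\]
These functions form an orthogonal basis of $L^2_\rho$. Indeed, the
substitution $\tau=r^2/4$ turns $r^{2\gamma_j+m-1}e^{-r^2/4}\dd r$ into a
multiple of the Laguerre weight $\tau^{\nu_j}e^{-\tau}\dd\tau$, and the
Laguerre and Hermite systems are complete \cite[Theorem~5.7.1]{Szego}.

Test the equation with $\varphi$, cut off radially in $\delta<r<2\delta$ and
in $R<|Z|<2R$. The terms containing derivatives of the inner cutoff have size
$O_R(\delta^{\gamma_j-2})$. They are supported on a set of area
$O_R(\delta^m)$, on which $U$ has $L^2$ norm $O_R(\delta)$. So they
contribute $O_R(\delta^{\gamma_j-1+m/2})=O_R(\delta^{\nu_j})$. The terms from
the outer cutoff are supported in $|Z|\ge R$ and are bounded by
$C(|\varphi|+|Z\cdot\nabla\varphi|)\in L^2_\rho$. Also $\xi/r\in L^2_\rho$,
because $m\ge3$. Letting $\delta\to0$ and then $R\to\infty$, we get
\[
\lambda\langle U,\varphi\rangle_\rho=\langle\xi/r,\varphi\rangle_\rho.
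\]

The space $K$ is spanned by the $\phi_j$ with $\gamma_j=1$. For these,
$\varphi=r\phi_j$ has $\lambda=0$, so $\xi\perp K$ and $\xi=0$. It follows
that $U$ is a combination of basis functions with $\gamma_j+2p+|\alpha|=1$.
By \eqref{S3}, the triple $(\gamma_j,p,|\alpha|)$ is then $(1,0,0)$ or
$(0,0,1)$. By \eqref{S2}, these two cases give the two terms of
\eqref{eq:velocity}.
\end{proof}

\subsection{A vector field from strict stability}

Put $d_z:=\dist(\cdot,\barC_z)$, $\hat d_z:=\min\{d_z,1\}$ and
$\hat r:=\min\{r,1\}$. All errors will be measured by
\[
\J_z(N):=\int_N\hat d_z^{\,2}\rho+|q(a)|^2+G(N)^2.
\]
For the rest of this section $z=(a,0)$ with $a$ small, and $d:=d_a$. Note
that $d\le r$.

Let $\varepsilon>0$ be a small constant, independent of $a$, to be fixed in
Lemma~\ref{lem:field}. On $\{d<3\varepsilon r\}$ the signed distance $l$ to
$\barC_a$ is smooth, independent of $y$, and homogeneous of degree one. There
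we put $\nn_a:=Dl$ and, on $N$,
$\vartheta:=|\nabla_Nl|=(1-(\nn\cdot\nn_a)^2)^{1/2}$. Define the \textbf{bad
set} and the \textbf{excess density} by
\[
\mathcal B_a:=\{d\ge\varepsilon r\},\qquad
\ee:=\begin{cases}\vartheta^2+d^2/r^2&\text{on }N\setminus\mathcal B_a,\\
1&\text{on }N\cap\mathcal B_a.\end{cases}
\]
Since $\nn_a$ has no $y$-component and $x\cdot\nn_a=l$, we have
$|\nn_y|\le\vartheta$ and $|x\cdot\nn|\le d+r\vartheta$ outside
$\mathcal B_a$. Hence, on all of $N\cap\{r>0\}$,
\begin{equation}\label{eq:e}
\ee\le2,\qquad d^2/r^2\le\ee,\qquad|\nn_y|^2\le\ee,\qquad
(x\cdot\nn)^2\le2r^2\ee.
\end{equation}

\begin{lem}\label{lem:field}
There are $\varepsilon,c,C>0$ such that, for each small $a$, some Lipschitz
field $\X$ on $\R^{n+1}$ satisfies the following on $N\cap\{r>0\}$, for every
hypersurface $N$:
\begin{gather}
\dv_N\X\ge c\,\ee-C|q(a)|^2-C\mathbf 1_{\mathcal B_a},\label{eq:coercive}\\
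|\X|\le Cd,\qquad|\X^\top|\le Cd\sqrt{\ee},\qquad|Z\cdot\X|\le Cd^2.
\label{eq:size}
\end{gather}
\end{lem}

\begin{proof}
The positive function $w:=r^{-(m-2)/2}\phi_0$ satisfies
$(\Delta_{\C}+|A_\C|^2)w=-\nu_0^2r^{-2}w$. Regard $w$ as a function on
$\C_a$, and put $\vv:=-\nabla_{\C_a}\log w$. By homogeneity and the smooth
convergence of the links, for small $a$ we have
\begin{equation}\label{eq:ground}
\dv_{\C_a}\vv-|\vv|^2-|A|^2=-\frac{(\Delta_{\C_a}+|A|^2)w}{w}
\ge\frac{\nu_0^2}{2r^2},
\end{equation}
where $A$ is the second fundamental form of $\C_a$. Extend $\vv$ to be
independent of $y$ and constant along normal segments. Then $|\vv|\le C/r$
and $|D\vv|\le C/r^2$. On $\{d<3\varepsilon r\}$ define
\[
\X_0:=l\,\nn_a+l^2\vv,
\]
so that
\[
\dv_N\X_0=\vartheta^2+2l\,\nabla_Nl\cdot\vv+l\dv_N\nn_a+l^2\dv_N\vv.
\]

Write $h:=d/r$, and evaluate $H$, $A$ and $\dv_{\C_a}\vv$ at the nearest point
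of $\barC_a$. That point has transverse radius between $r/2$ and $r$. The
formula for the mean curvature of parallel hypersurfaces gives
$\Delta l=-H-l|A|^2+O(h^2/r)$. Since $D^2l\,\nn_a=0$ and $|D^2l|\le C/r$, we
have $D^2l(\nn,\nn)=O(\vartheta^2/r)$. The differential of the nearest point
projection differs from the orthogonal projection onto $\nn_a^\perp$ by
$O(h)$, and the latter differs from the projection onto $\nn^\perp$ by
$O(\vartheta)$. Therefore
\[
\dv_N\nn_a=-H-l|A|^2+O\Big(\frac{h^2+\vartheta^2}{r}\Big),\qquad
\dv_N\vv=\dv_{\C_a}\vv+O\Big(\frac{h+\vartheta}{r^2}\Big).
\]
Using \eqref{eq:ground} and $|H|\le C|q(a)|/r$, we obtain
\[
\dv_N\X_0\ge(\vartheta-d|\vv|)^2+\tfrac12\nu_0^2h^2
-Ch(\vartheta^2+h^2)-C|q(a)|h,
\]
with $C$ independent of $\varepsilon$. Since $d|\vv|\le Ch$, the first two
terms on the right add up to at least $3c(\vartheta^2+h^2)$ for some $c>0$.
Fix $\varepsilon$ with $C\varepsilon\le c$. Young's inequality for the last
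term then gives $\dv_N\X_0\ge c\,\ee-C|q(a)|^2$ outside $\mathcal B_a$.

Set $\X:=\zeta(d/r)\X_0$, where $\zeta$ is smooth, equal to one on
$[0,\varepsilon]$, and zero on $[2\varepsilon,\infty)$. This field is
independent of $y$, homogeneous of degree one and smooth for $r>0$. So it is
Lipschitz, uniformly in $a$, which gives \eqref{eq:coercive} on
$\mathcal B_a$. The bounds \eqref{eq:size} follow from
$|\nn_a^\top|=\vartheta$, $Z\cdot\nn_a=l$, $|\vv|\le C/r$ and
$Z\cdot\vv=x\cdot\vv$.
\end{proof}

\begin{cor}\label{cor:cacc}
Let $\chi:\R^{n+1}\to[0,1]$ be $1$-Lipschitz and vanish on $\{d\ge2\}$. Then
\begin{equation}\label{eq:cacc}
\int_N\chi^2\ee\rho\le C\int_{N\cap\mathcal B_a}\chi^2\rho+C\J_a(N).
\end{equation}
Moreover,
\begin{equation}\label{eq:weighted}
\int_N\hat r^2\ee\rho\le C\J_a(N).
\end{equation}
\end{cor}

\begin{proof}
Insert $\chi^2\X$ in \eqref{eq:fv}. Lemma~\ref{lem:field} gives
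\[
c\int_N\chi^2\ee\rho\le C\int_{N\cap\mathcal B_a}\chi^2\rho+C|q(a)|^2
+C\int_{N\cap\{d<2\}}\big(\chi d\sqrt{\ee}+d^2+d|\Phi|\big)\rho,
\]
and Young's inequality proves \eqref{eq:cacc}. Now take
$\chi=\min\{\hat r,(2-d)_+\}$. On $\mathcal B_a$ we have
$\chi\le\hat d/\varepsilon$, so the right side of \eqref{eq:cacc} is at most
$C\J_a(N)$. Finally, $\chi=\hat r$ where $d\le1$, and
$\hat r^2\ee\le2\hat d^{\,2}$ elsewhere.
\end{proof}

\section{Weighted stationary rigidity and nonconcentration}\label{sec:hardy}

Our main task is to remove the factor $\hat r^2$ from \eqref{eq:weighted} on
bounded sets. This is done in Proposition~\ref{prop:hardy}, and it is the
only purpose for which \eqref{S4} is used.

\subsection{A Poisson form of the rigidity condition}

Decreasing $B$ increases $\mathcal E_B$ and so preserves \eqref{S4}. We may
therefore assume $k<2B\le k+1$. Define the kernel
\[
p_r(y):=\frac{r^{2B-k}}{(r+|y|)^{2B}}=r^{-k}p_1(y/r).
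\]
Its integral over $\R^k$ is finite and independent of $r$.

\begin{lem}\label{lem:poisson}
Let $V$ be a stationary integral $n$-varifold in $\R^{n+1}$ with density at
infinity at most $\Theta$. If $\spt\|V\|\not\subset\barC$, then
\[
\int_{\{r>1\}}\frac{d_0^2}{r^2}\,p_r(y)\dd\|V\|=\infty.
\]
\end{lem}

\begin{proof}
Suppose that the integral is finite. We show that \eqref{S4} applies to $V$,
which gives the contradiction $V=|\barC|$.

By (F1), $\|V\|(B_s(P))\le\Theta\omega_ns^n$ for all $P$ and $s$. On
$B_R\cap\{r>1\}$ we have $r^{-2}p_r(y)\ge cR^{-k-2}$, and on $\{r\le1\}$ we
have $d_0\le1$. Hence
\[
\int_{B_R}d_0^2\dd\|V\|\le CR^{k+2}+CR^n=o(R^{n+2}).
\]
So every blowdown of $V$ is supported in $\barC$, and by (F2) equals
$j|\barC|$ for an integer $j$. Its density $j\Theta$ is the density of $V$ at
infinity, which lies in $[1,\Theta]$. Thus $j=1$, and the dilations of $V$
converge to $|\barC|$.

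It remains to show that $\mathcal E_B(V)<\infty$. Put
\[
\Omega_R:=\{R\le r\le2R,\ |y|\le2R\},\qquad
\Omega_R':=\{R/2<r<4R,\ |y|<4R\}.
\]
By (F2) there is $R_0\ge2$ such that, for $R\ge R_0$, the varifold $V$ is in
$\Omega_R'$ a single normal graph over $\barC$, with small scale-invariant
$C^3$ norm. Both hypersurfaces are minimal. So, after dilation by $1/R$, the
height solves a homogeneous linear uniformly elliptic equation with bounded
coefficients. The interior estimate for that equation gives
\[
\sup_{\Omega_R\cap\spt\|V\|}d_0^2\le CR^{-n}\int_{\Omega_R'}d_0^2\dd\|V\|.
\]
The graph map preserves $y$ and $2B>k$, so
$\int_{\Omega_R}(1+|y|^2)^{-B}\dd\|V\|\le CR^m$. The contribution of
$\Omega_R$ to $\mathcal E_B(V)$ is therefore at most
\[
CR^{-k-2}\int_{\Omega_R'}d_0^2\dd\|V\|
\le C\int_{\Omega_R'}\frac{d_0^2}{r^2}\,p_r(y)\dd\|V\|.
\]
Summing over $R=2^jR_0$, we see that $\{r\ge R_0,\ |y|\le r\}$ contributes a
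finite amount. So does $\{R_0\le r\le|y|\}$, where
$(1+|y|^2)^{-B}\le Cp_r(y)$. On $\{r\le R_0\}$ the integrand of
$\mathcal E_B$ is at most $(1+|y|^2)^{-B}$, and the mass above each unit cube
of $\R^k$ is uniformly bounded. This last contribution is finite because
$2B>k$.
\end{proof}

\subsection{The Hardy inequality at the axis}

\begin{prop}\label{prop:hardy}
Let $N_i\to\barC$ and $a_i\to0$, and define $d$ and $\ee$ on $N_i$ with
respect to $\barC_{a_i}$. For each $L\ge1$ there is $C_L$ such that, for all
large $i$,
\begin{equation}\label{eq:hardy}
\int_{N_i\cap\{r<1,\ |y|<L\}}\ee\le C_L\J_{a_i}(N_i).
\end{equation}
\end{prop}

\begin{proof}
Write $\J_i:=\J_{a_i}(N_i)$, and put
\[
\psi(y):=\min\{1,(L+1-|y|)_+\},\qquad\chi:=\min\{\psi(y),(2-r)_+\},
\]
\[
\mathcal S_i:=N_i\cap\mathcal B_{a_i}\cap\{0<r\le2,\ |y|\le L+1\}.
\]
The Gaussian is bounded below on $\spt\chi$, so \eqref{eq:cacc} gives
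\begin{equation}\label{eq:start}
\int_{N_i}\chi^2\ee\le C_L\int_{\mathcal S_i}\psi(y)^2+C_L\J_i.
\end{equation}
We will absorb the first term on the right. Since $N_i\to\barC$ and
$a_i\to0$, the function $r$ tends to zero uniformly on $\mathcal S_i$.

\medskip
\noindent\textbf{Step 1. Points where monotonicity applies.}
Let $\mathcal T_i$ be the set of $P\in\mathcal S_i$ such that
\[
\int_{N_i\cap B_s(P)}|\Phi|^2\le\mu_{N_i}(B_s(P))\qquad\text{for all }0<s\le1.
\]
By (F3), applied to $|\Phi|^2\mathbf 1_{B_{L+4}}$,
\begin{equation}\label{eq:discard}
\mu_{N_i}(\mathcal S_i\setminus\mathcal T_i)\le C_LG(N_i)^2.
\end{equation}
Let $P\in\mathcal T_i$ and $h:=L+3$. The Cauchy--Schwarz inequality and
$|\mathbf H|\le|\Phi|+|Z|/2$ give
\begin{equation}\label{eq:meanH}
\int_{N_i\cap B_s(P)}|\mathbf H|\le h\,\mu_{N_i}(B_s(P))\qquad(0<s\le1).
\end{equation}
Since $N_i$ has density one at $P$, (F1) yields
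\begin{equation}\label{eq:ratios}
\omega_n\le e^{hs}s^{-n}\mu_{N_i}(B_s(P))
\le e^{hs_0}s_0^{-n}\mu_{N_i}(B_{s_0}(P))\qquad(0<s\le s_0\le1).
\end{equation}

\medskip
\noindent\textbf{Step 2. The blow-up.}
For $Y\in\R^k$ and $R\ge1$ define
\[
Q_{i,R}(Y):=\int_{N_i\cap\{r<1,\ |y-Y|<Rr\}}\frac{d^2}{r^2}\,p_r(y-Y).
\]
We claim that for every $\kappa>0$ there is $R$ such that, for all large $i$,
\begin{equation}\label{eq:claim}
r(P)^m\le\kappa\,Q_{i,R}(Y)\qquad
\text{whenever $P\in\mathcal T_i$ and $|y(P)-Y|<r(P)$.}
\end{equation}
Otherwise, along a subsequence, \eqref{eq:claim} fails for some
$R_i\to\infty$, $P_i$ and $Y_i$. Put
\[
\ell_i:=r(P_i)\to0,\qquad N_i':=\ell_i^{-1}(N_i-(0,Y_i)),\qquad
P_i':=\ell_i^{-1}(P_i-(0,Y_i)).
\]
We may assume that $P_i$ converges to a point of the axis and that
$P_i'\to P'$. Since $d_{a_i}(P_i')\ge\varepsilon$, we have $P'\notin\barC$.

By \eqref{eq:meanH} and \eqref{eq:area}, for fixed $s$ and large $i$,
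\[
\int_{N_i'\cap B_s(P_i')}|\mathbf H|\le h\ell_i\Lambda s^n\longrightarrow0.
\]
By (F2), a subsequence of $N_i'$ converges to a stationary integral varifold
$V$. For fixed $s_0$ we have
$s_0^{-n}\mu_{N_i}(B_{s_0}(P_i))\to\Theta\omega_n$. Apply \eqref{eq:ratios} at
radius $s\ell_i$, let $i\to\infty$, and then let $s_0\to0$. This gives
\[
\omega_ns^n\le\|V\|(B_s(P'))\le\Theta\omega_ns^n\qquad(s>0).
\]
Thus $P'\in\spt\|V\|\setminus\barC$, and Lemma~\ref{lem:poisson} applies to
$V$. On the other hand, after scaling, the failure of \eqref{eq:claim} says
that
\[
\int_{N_i'\cap\{r<1/\ell_i,\ |y|<R_ir\}}\frac{d_{a_i}^2}{r^2}\,p_r(y)
=\ell_i^{-m}Q_{i,R_i}(Y_i)<\frac1\kappa.
\]
Passing to the limit on compact subsets of $\{r>1\}$, we find that the
integral in Lemma~\ref{lem:poisson} is at most $1/\kappa$. This contradiction
proves the claim.

\medskip
\noindent\textbf{Step 3. Integration along the axis.}
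Fix $\kappa$, take $R$ as in \eqref{eq:claim}, and let $i$ be large. Put
\[
b_i(Y):=\int_{\mathcal T_i\cap\{|y-Y|<r\}}r^{-k}.
\]
If the domain of this integral is not empty, let $\ell$ be the supremum of $r$
on it. The part where $2^{-j-1}\ell<r\le2^{-j}\ell$ lies in the ball of radius
$2^{1-j}\ell$ about $(0,Y)$. So \eqref{eq:area} and \eqref{eq:claim} give
\begin{equation}\label{eq:pointwise}
b_i(Y)\le C\sum_{j\ge0}(2^{-j}\ell)^{n-k}\le C\ell^m\le C\kappa\,Q_{i,R}(Y),
\end{equation}
where $C$ is independent of $\kappa$ and $R$. If the domain is empty, then
$b_i(Y)=0$ and the same bound holds.

We integrate \eqref{eq:pointwise} against $\psi(Y)^2\dd Y$ and use Fubini's
theorem on each side. For $|y-Y|<r$ we have $\psi(y)^2\le2\psi(Y)^2+2r^2$, and
on $\mathcal T_i$ we have $r\le d/\varepsilon$. Hence
\[
\int_{\mathcal T_i}\psi(y)^2
\le\frac2{\omega_k}\int_{\R^k}\psi^2b_i\dd Y+2\int_{\mathcal T_i}r^2
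\le C\kappa\int_{\R^k}\psi^2Q_{i,R}\dd Y+C_L\J_i.
\]
For $|y-Y|<Rr$ we have $\psi(Y)^2\le2\psi(y)^2+2R^2r^2$. Since
$\chi=\psi(y)$ on $\{r<1\}$, it follows that
\begin{align*}
\int_{\R^k}\psi^2Q_{i,R}\dd Y
&\le2\|p_1\|_{L^1}\int_{N_i\cap\{r<1,\ |y|<L+1+R\}}
\Big(\psi(y)^2\frac{d^2}{r^2}+R^2d^2\Big)\\
&\le C\int_{N_i}\chi^2\ee+C_{L,R}\J_i.
\end{align*}
Together with \eqref{eq:start} and \eqref{eq:discard}, these two estimates
give
\[
\int_{N_i}\chi^2\ee\le C_L\kappa\int_{N_i}\chi^2\ee+C_{L,R}\J_i,
\]
with $C_L$ independent of $\kappa$ and $R$. The left side is finite because
$\ee\le2$. The choice $\kappa=1/(2C_L)$ proves \eqref{eq:hardy}.
\end{proof}

\subsection{Axial tilt, Gaussian area and the Gaussian tail}

\begin{prop}\label{prop:global}
Let $N_i\to\barC$ and $a_i\to0$. For all large $i$,
\[
\int_{N_i}|\nn_y|^2\rho+|F(N_i)-F(\barC_{a_i})|
+\int_{N_i}|Z|^2\hat d_{a_i}^{\,2}\rho\le C\J_{a_i}(N_i).
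\]
\end{prop}

\begin{proof}
We drop the index $i$ and write $\J:=\J_a(N)$.

\medskip
\noindent\textbf{Step 1. Two radial fields.}
For $j\in\{m,k\}$ choose $g_j\in C_c^\infty((1,2))$ with
\begin{equation}\label{eq:meanzero}
\int_0^\infty(1-g_j(s))s^{j-1}e^{-s^2/4}\dd s=0,
\end{equation}
and put $f_j(s):=s^{-j}e^{s^2/4}\int_0^s(1-g_j(\tau))\tau^{j-1}e^{-\tau^2/4}\dd\tau$.
Then $sf_j'+(j-s^2/2)f_j=1-g_j$. By \eqref{eq:meanzero},
\[
f_j(s)=\int_0^1\tau^{j-1}e^{s^2(1-\tau^2)/4}\dd\tau\quad(s\le1),\qquad
f_j(s)=-\int_1^\infty\tau^{j-1}e^{s^2(1-\tau^2)/4}\dd\tau\quad(s\ge2).
\]
So $f_j$ is a smooth function of $s^2$, and
\begin{equation}\label{eq:f}
|f_j|+s|f_j'|\le\frac{C}{1+s^2},\qquad
|f_j-1/j|+s|f_j'|\le C\min\{s,1\}^2.
\end{equation}
Put $\X_x:=f_m(r)x$, $\X_y:=f_k(|y|)y$, $g_x:=g_m(r)$ and $g_y:=g_k(|y|)$.
Differentiation gives
\begin{align*}
\dv_\rho\X_x&=1-g_x+f_m(r)|\nn_y|^2-r^{-1}f_m'(r)(x\cdot\nn)^2,\\
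\dv_\rho\X_y&=1-g_y-f_k(|y|)|\nn_y|^2-|y|^{-1}f_k'(|y|)(y\cdot\nn)^2.
\end{align*}
Let
\[
\mathsf w:=\hat r^2\ee+\frac{|\nn_y|^2}{1+|y|^2}.
\]
By \eqref{eq:e} and \eqref{eq:f},
\begin{gather*}
\dv_\rho\X_x=1-g_x+\tfrac1m|\nn_y|^2+O(\mathsf w),\qquad
\dv_\rho\X_y=1-g_y+O(\mathsf w),\\
(\X_x\cdot\nn)^2+(\X_y\cdot\nn)^2+(Dg_x\cdot\nn)^2+(Dg_y\cdot\nn)^2
+|g_y||\nn_y|^2\le C\mathsf w.
\end{gather*}
Since $Dg_x\perp\X_y$, we have
$\nabla_Ng_x\cdot\X_y=-(Dg_x\cdot\nn)(\X_y\cdot\nn)=O(\mathsf w)$. In the same
way $\nabla_Ng_y\cdot\X_x=O(\mathsf w)$. Therefore
\begin{align*}
\dv_\rho(\X_x+g_x\X_y)&=1-g_xg_y+\tfrac1m|\nn_y|^2+O(\mathsf w),\\
\dv_\rho(\X_y+g_y\X_x)&=1-g_xg_y+O(\mathsf w).
\end{align*}

\medskip
\noindent\textbf{Step 2. Tilt and area.}
Apply \eqref{eq:fv} to the second of these fields and to the difference of the
two. Their normal components are $O(\sqrt{\mathsf w})$, so
\[
\Big|\int_N(1-g_xg_y)\rho\Big|+\int_N|\nn_y|^2\rho
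\le C_0\int_N\mathsf w\rho+C_0G(N)^2.
\]
We estimate the second term of $\mathsf w$ separately on $\{r\ge1\}$, on
$\{r<1,\ |y|<L\}$ and on $\{|y|\ge L\}$. By \eqref{eq:weighted} and
\eqref{eq:hardy},
\[
\int_N\mathsf w\rho\le C_L\J+L^{-2}\int_N|\nn_y|^2\rho.
\]
Fixing $L$ with $L^2\ge2C_0$, we obtain
\begin{equation}\label{eq:tilt}
\Big|F(N)-\int_Ng_xg_y\rho\Big|+\int_N|\nn_y|^2\rho\le C\J.
\end{equation}

By \eqref{eq:meanzero} and polar coordinates,
$\int_{\barC_a}g_xg_y\rho=F(\barC_a)$. The support of $g_xg_y$ is a compact
subset of $\{r>0\}$. Near it, $N$ is the normal graph of a $C^1$-small
function $u$ over a fixed compact part $\Omega$ of $\Reg(\barC_a)$. The graph
map fixes $y$, replaces $r^2$ by $r^2+u^2$, and has Jacobian
$1-Hu+O(u^2+|\nabla u|^2)$. On the graph,
$u^2+|\nabla u|^2\le C\hat r^2\ee$. Thus \eqref{eq:weighted} gives
\[
\Big|\int_Ng_xg_y\rho-F(\barC_a)\Big|
\le C\int_\Omega\big(|q(a)||u|+u^2+|\nabla u|^2\big)\le C\J.
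\]
With \eqref{eq:tilt}, this proves $|F(N)-F(\barC_a)|\le C\J$.

\medskip
\noindent\textbf{Step 3. The tail.}
Formula \eqref{eq:fv} for the field $\hat d^{\,2}Z$ reads
\[
\frac12\int_N|Z|^2\hat d^{\,2}\rho
=\int_N\big(n\hat d^{\,2}+Z\cdot\nabla_N\hat d^{\,2}
+\hat d^{\,2}\,\Phi\cdot Z\big)\rho.
\]
The function $d$ is $1$-Lipschitz, and its derivative in the direction $Z$ is
$d$ by homogeneity. Hence $|Z\cdot\nabla_Nd|\le d+|Z^\perp|$ almost everywhere
on $N$, and so
$|Z\cdot\nabla_N\hat d^{\,2}|\le2\hat d^{\,2}+2\hat d\,|Z^\perp|$. By
\eqref{eq:e},
\[
|Z^\perp|\le|x\cdot\nn|+|y||\nn_y|\le2(1+|Z|)\big(\hat r\sqrt{\ee}+|\nn_y|\big).
\]
Using $\hat d\le1$ in the term with $\Phi$, we get
\[
\frac12\int_N|Z|^2\hat d^{\,2}\rho\le C\J
+4\int_N(1+|Z|)\hat d\,\big(\hat r\sqrt{\ee}+|\nn_y|+|\Phi|\big)\rho.
\]
Young's inequality, \eqref{eq:weighted} and \eqref{eq:tilt} finish the proof.
\end{proof}

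\begin{cor}\label{cor:tight}
Let $N_i\to\barC$ and $z_i=(a_i,\mathsf B_i)\to0$. There are $C$ and a compact
set $\mathcal K\subset\{r>0\}$ such that, for all large $i$,
\begin{gather}
|F(N_i)-F(\barC_{z_i})|\le C\J_{z_i}(N_i),\label{eq:areacomp}\\
\J_{z_i}(N_i)\le2\int_{N_i\cap\mathcal K}d_{z_i}^2\rho+2|q(a_i)|^2+2G(N_i)^2.
\label{eq:tight}
\end{gather}
\end{cor}

\begin{proof}
We have $R_{\mathsf B_i}^{-1}N_i\to\barC$, and $F$, $G$ and $\J$ are unchanged
when hypersurface and reference are rotated together. So, at the cost of
enlarging $\mathcal K$, we may assume $\mathsf B_i=0$. Then
\eqref{eq:areacomp} is part of Proposition~\ref{prop:global}. By
Propositions~\ref{prop:hardy} and~\ref{prop:global}, for $R\ge1$, $\delta<1$
and large $i$,
\[
\int_{N_i\cap(\{|Z|\ge R\}\cup\{r<\delta\})}\hat d_{a_i}^{\,2}\rho
\le(CR^{-2}+C_R\delta^2)\J_{a_i}(N_i).
\]
Choose $R$ and then $\delta$ to make the coefficient at most $\frac12$, and
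put $\mathcal K:=\{|Z|\le R,\ r\ge\delta\}$.
\end{proof}

\section{\L{}ojasiewicz inequality and uniqueness}\label{sec:proofs}

\subsection{Fitting a reference cylinder}

\begin{prop}\label{prop:fit}
Let $N_i\to\barC$ with $G(N_i)<\infty$, and let $z_i=(a_i,\mathsf B_i)$
minimize the continuous function $z\mapsto\J_z(N_i)$ on $\mathcal Z$. Then
$z_i\to0$, and there is $C$ such that $\J_{z_i}(N_i)\le CG(N_i)^2$ for all
large $i$.
\end{prop}

\begin{proof}
Comparison with $z=0$ gives
\begin{equation}\label{eq:compare}
\int_{N_i}\hat d_{z_i}^{\,2}\rho+|q(a_i)|^2
\le\int_{N_i}\hat d_0^{\,2}\rho\longrightarrow0.
\end{equation}
So every limit point $z$ of $(z_i)$ has $d_z=0$ on $\barC$, and $z=0$ by
Lemma~\ref{lem:family}.

Put $\eta_i^2:=\J_{z_i}(N_i)$. If the second assertion fails, then along a
subsequence $\eta_i>0$ and $G(N_i)=o(\eta_i)$. By \eqref{eq:compare},
$\eta_i\to0$. We may assume that $q(a_i)/\eta_i\to\xi\in K$.

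\medskip
\noindent\textbf{Step 1. The normalized limit.}
On compact subsets of $\{r>0\}$, write $N_i$ as the normal graph over
$\barC_{z_i}$ of a function $u_i$. Then $u_i\to0$ smoothly. By
\eqref{eq:weighted}, applied to $R_{\mathsf B_i}^{-1}N_i$, the functions
$u_i/\eta_i$ are bounded in $W^{1,2}$ on each compact subset of
$\Reg(\barC)$. After passing to a subsequence, they converge in $L^2$ on each
such set to a function $U$. The definition of $\eta_i$ gives
$\|U\|_{L^2_\rho}\le1$. Proposition~\ref{prop:hardy} shows that $U/r$ is
square integrable on bounded sets.

On a normal graph, $\Phi\cdot\nn$ is a smooth function of the $2$-jet of the
height. For zero height it equals the mean curvature of $\barC_{z_i}$, which
is a cone. Integrating its linearization along $\tau u_i$, $0\le\tau\le1$, we
get
\[
\Phi\cdot\nn=-(1+o(1))q(a_i)/r+\mathcal L_iu_i,
\]
where the coefficients of the linear operators $\mathcal L_i$ converge locally
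smoothly to those of $L_{\barC}$. Divide by $\eta_i$ and use
$G(N_i)=o(\eta_i)$. In the limit, $L_{\barC}U=\xi/r$ in distributions. By
Lemma~\ref{lem:kernel}, $\xi=0$ and $U=U_{\dot z}$ for some $\dot z$.

\medskip
\noindent\textbf{Step 2. A better reference.}
Put $z_i'=(a_i',\mathsf B_i'):=z_i+\eta_i\dot z$, which lies in $\mathcal Z$
for large $i$. Since $\xi=0$ and $Dq(0)=0$, we have $q(a_i')=o(\eta_i)$. The
signed distance $l_z(Z)$ to $\barC_z$ is a $C^1$ function of $(z,Z)$ near
$\{0\}\times\Reg(\barC)$. On that set, its derivative in the direction
$\dot z$ is $-U_{\dot z}$. Hence, at the graph points of $N_i$,
\[
l_{z_i'}=u_i-\eta_iU_{\dot z}+o(\eta_i),
\]
uniformly on compact subsets of $\{r>0\}$. It follows that
$\int_{N_i\cap\mathcal K}d_{z_i'}^2\rho=o(\eta_i^2)$ for every compact
$\mathcal K\subset\{r>0\}$. Now \eqref{eq:tight}, applied with $z_i'$, gives
$\J_{z_i'}(N_i)=o(\eta_i^2)$. This contradicts the minimality of $z_i$.
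\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loja}]
Since $F(N_i)$ is bounded, we need only consider indices with $G(N_i)\le1$.
Take $z_i$ from Proposition~\ref{prop:fit}. By \eqref{eq:areacomp} and
\eqref{eq:reduced}, for large $i$,
\[
|F(N_i)-\Theta|\le C\J_{z_i}(N_i)+C|q(a_i)|^{1/(1-\theta)}
\le CG(N_i)^2+CG(N_i)^{1/(1-\theta)}.
\]
As $1/(1-\theta)\le2$, the right side is at most $CG(N_i)^{1/(1-\theta)}$.
\end{proof}

\subsection{Continuation and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The rescaled flow $N_s:=e^{s/2}(M_{T-e^{-s}}-X_0)$ satisfies \eqref{eq:area}
and has normal velocity $\Phi$. So, for $\varphi\in C_c^1(\R^{n+1})$,
\begin{equation}\label{eq:transport}
\frac{\mathrm d}{\mathrm ds}\int_{N_s}\varphi\rho
=\int_{N_s}\big(D\varphi\cdot\Phi-\varphi|\Phi|^2\big)\rho.
\end{equation}
Put $E(s):=F(N_s)-\Theta$ and $G(s):=G(N_s)$. Letting $\varphi$ increase to
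one gives Huisken's formula $E(s)-E(s')=\int_s^{s'}G^2$ \cite{Huisken}.
Define
\[
\delta(s):=\sup\Big\{\Big|\int_{N_s}\varphi\rho-\int_{\barC}\varphi\rho\Big|:
\varphi\in C_c^1(\R^{n+1}),\ |\varphi|\le1,\ |D\varphi|\le1\Big\}.
\]
By the Arzel\`a--Ascoli theorem and the uniform Gaussian tails,
$\delta(s_i)\to0$ if and only if $\mu_{N_{s_i}}\to\mu_{\barC}$. Since
$|\barC|$ is a tangent flow, $\liminf_{s\to\infty}\delta(s)=0$. As
$|E|\le\delta$ and $E$ is nonincreasing, $E$ decreases to zero. By
\eqref{eq:transport},
\begin{equation}\label{eq:drift}
|\delta(s')-\delta(s)|\le C\int_s^{s'}G+E(s)-E(s')\qquad(s\le s').
\end{equation}
In particular $\delta$ is continuous.

We claim that there are $s_0$, $\delta_0>0$ and $C$ such that
\begin{equation}\label{eq:local}
E(s)^{1-\theta}\le CG(s)\qquad
\text{whenever $s\ge s_0$ and $\delta(s)\le\delta_0$.}
\end{equation}
If not, there are $s_i\to\infty$ with $\delta(s_i)\to0$ and
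$E(s_i)^{1-\theta}>iG(s_i)$. Since $G^2$ is integrable at infinity,
\eqref{eq:drift} gives $\delta(s_i+\tau)\to0$ for every $\tau\in\R$. So the
area measures of the mean curvature flows $\sqrt{-t}\,N_{s_i-\log(-t)}$,
$-2\le t\le-\frac12$, converge to $\mu_{\barC}$ at every time. By (F5) at
$t=-1$, we have $N_{s_i}\to\barC$. This contradicts Theorem~\ref{thm:loja} and
proves \eqref{eq:local}.

Let $s\ge s_0$, and suppose that $\delta\le\delta_0$ on $[s,s']$. Where $E>0$,
\eqref{eq:local} gives $-(E^\theta)'=\theta E^{\theta-1}G^2\ge cG$ almost
everywhere. Where $E=0$, we have $G=0$ almost everywhere. With
\eqref{eq:drift}, this gives
\begin{equation}\label{eq:length}
\int_s^{s'}G\le CE(s)^\theta,\qquad\delta(s')\le\delta(s)+C_1E(s)^\theta,
\end{equation}
with constants independent of $s$ and $s'$. Given $0<\epsilon<\delta_0$, choose
$s\ge s_0$ with $\delta(s)+C_1E(s)^\theta<\epsilon$. By \eqref{eq:length},
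there is no first time after $s$ at which $\delta=\epsilon$. Hence
$\delta(s)\to0$ as $s\to\infty$.

Finally, for every $t<0$,
\[
\lambda^{-1}(M_{T+\lambda^2t}-X_0)=\sqrt{-t}\,N_{-\log(-\lambda^2t)}.
\]
Since $\barC$ is a cone, the area measures of these hypersurfaces converge to
$\mu_{\barC}$ as $\lambda\to0$. Every tangent flow at $(X_0,T)$ is therefore
the static flow $|\barC|$.
\end{proof}

\begin{rem}\label{rem:discrete}
Since $\delta(s)\to0$, \eqref{eq:local} gives $-E'\ge cE^{2(1-\theta)}$ for
almost every large $s$. So $E(s)=O(s^{-1/(1-2\theta)})$ if $\theta<\frac12$,
and $E$ decays exponentially if $\theta=\frac12$. We also recover the discrete
inequality $E(s)^{2(1-\theta)}\le C(E(s)-E(s+2))$ of
\cite[Theorem~1.3]{FH2}. It follows by integration if $E(s+2)\ge E(s)/2$, and
from $2(1-\theta)\ge1$ otherwise.
\end{rem}

\end{document}
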